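\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
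\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The full symmetry group of a relativistic scattering operator\\
and its affine pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For finitely many massive particles in spacetime dimension $d\ge 3$, we
determine all unitary operators $s$ on the one-particle space for which
$s\otimes s$ commutes with the two-particle scattering operator. If the
interaction has short range and does not split into two parts that
ignore each other, then these operators form, up to parity, the product
of the Poincar\'e group with a compact internal group. This is the
Coleman--Mandula Theorem without its technical assumption on the kernels of the
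generators, without connectedness or Lie structure of the group, and without
analyticity of the amplitudes. The short range condition is automatic for
local nets of observables.

The main step is to show that the symmetry group is locally compact. As a
consequence, we obtain its positive cone and see that all its affine pairs
come from lightlike translations.
\end{abstract}

\section{Introduction}

Positivity of the energy links the symmetries of a quantum theory to convex
geometry. If a Lie group acts faithfully by unitary operators, then the
elements of its Lie algebra with non-negative generator form a pointed
invariant cone $C$ (\cite{Ne00}). The Borchers pairs of Quantum Field Theory
give rise to {\it affine pairs} $(x,h)$, defined by $x\in C$ and $[h,x]=x$.
Neeb and Oeh \cite{NO21} analyze these pairs with the aim of understanding all
Borchers pairs that a given group of symmetries provides. Here, as in
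the surrounding theory (\cite{Ne25}), a finite dimensional Lie
group is part of the data. In an interacting theory, however, the group of
{\it all} symmetries is a priori only a closed subgroup of the unitary group of
a Hilbert space. In this paper we determine this group, its cone and its
affine pairs for the symmetries of the scattering operator.

Let $d\ge3$, let $L$ be the connected spin cover of the Lorentz group of $\R^d$,
and put $\cP:=\R^d\rtimes L$. We consider
\begin{itemize}
\item a finite direct sum $(U,\cH)$ of irreducible unitary representations of
$\cP$ with positive mass and energy (the one-particle space), and
\item a bounded operator $X$ on $\cH\otimes\cH$ commuting with $U\otimes U$.
\end{itemize}
The basic example is $X=S-\1$, where $S$ is the two-particle block of a
scattering operator, and $X$ is extended by $0$ from the (graded) symmetric
square of $\cH$. We write $X=\int^\oplus X(P)\,dP$ for the decomposition with
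respect to the total momentum and impose two conditions:
\begin{itemize}
\item[(SR)] {\it Short range:} $X(P)$ is compact for almost every $P$.
\item[(Con)] {\it Connectedness:} If $\cK\subseteq\cH$ is a closed translation
invariant subspace and $X$ vanishes on $\cK\otimes\cK^\bot$ and on
$\cK^\bot\otimes\cK$, then $\cK=\{0\}$ or $\cK=\cH$.
\end{itemize}
Condition (SR) says that, at fixed energy, the partial wave amplitudes tend
to~$0$ for large angular momentum. It holds if the amplitudes are continuous in
the angles, and for nets of observables it follows from locality
(Proposition~\ref{prop:local}). Condition (Con) excludes free particles and
decoupled subsystems. It holds if any two wave packets with disjoint
momentum supports scatter, and for a single scalar particle it just means
$X\neq0$ (Example~\ref{ex:scalar}). The groups we are interested in are
\[ G_X:=\{s\in{\rm U}(\cH): (s\otimes s)X=X(s\otimes s)\}
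\quad\mbox{ and }\quad K_X:=G_X\cap U(\cP)'. \]
Our main result is the Characterization Theorem~\ref{thm:main}:
{\it Under {\rm(SR)} and {\rm(Con)}, $K_X$ is a compact Lie group,
$U(\cP)K_X$ has index at most $2$ in $G_X$, and the other coset, if there is
one, implements the space reflections.}

The model for this result is the theorem of Coleman and Mandula \cite{CM67}.
It concerns a connected group of symmetries, generated by one-parameter groups
whose generators have distributions as kernels in momentum space, and it assumes
analytic amplitudes. Coleman and Mandula called the condition on the kernels an
``ugly technical assumption'' and raised the question of weakening or removing
it. It is still present, along with connectedness and analyticity, in the
rigorous version of Pelc and Horwitz \cite{PH97}, which treats finitely many
massive particles for $d\ge4$. Garber and Reeh \cite{GR79} study additive charges
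for scalar particles, assuming scattering only on an open set of momenta. Their
result is also a statement on generators. The theorems of O'Raifeartaigh, Jost
and Segal (\cite{OR65,Jo66,Se67}) start from a finite dimensional Lie group.
The version for discrete symmetries in \cite[\S7]{HO21} takes the
Coleman--Mandula Theorem and a compact internal group as its input.
For an analog in curved spacetimes, see \cite{Fe18}.

The technical assumption is a serious one. A single element $s\in G_X$
conjugates the time translations into another one-parameter group of
symmetries, and there is no apparent reason why the form domain of its
generator should contain even one non-zero test function. So the
infinitesimal analysis cannot get started. Theorem~\ref{thm:main} removes the
assumption, together with every other hypothesis on the symmetries. As in
\cite{PH97}, the number of particle types is finite. We do not treat the infinite
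towers of masses admitted in \cite{CM67}, nor massless particles.

After two lemmas on $X$ in Section~\ref{sec:2}, we study in Section~\ref{sec:3}
weak limits $w$ of elements of $G_X$. The defect
$(\|\psi\|^2-\|w\psi\|^2)^{1/2}$ is a seminorm obeying a Leibniz inequality
for a triple product defined by $X$. The Harnack Theorem~\ref{thm:harnack} bounds
all such seminorms in terms of their values on one compact set.
Conservation of momentum then shows that, for $w$ near $\1$, the defect is
bounded by a small multiple of itself. This yields the Local Compactness
Theorem~\ref{thm:lc}, which is the heart of the paper. No
information on the high energy behavior of the amplitudes is needed.

In Section~\ref{sec:4}, the solution of Hilbert's fifth problem turns $G_X$ into
a finite dimensional Lie group. From this point on, the classical arguments of
\cite{Jo66,Se67,CM67} can be adapted to identify its Lie algebra. We conclude
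with the positive cone and the affine pairs (Corollary~\ref{cor:cone})
and with the application to local nets.\\

\noindent{\bf Notation:}
\begin{itemize}
\item We write $p=(p_0,\bp)\in\R^d$, $a\cdot p$ for the Minkowski product with
$p^2=p_0^2-|\bp|^2$, and $|a|$ for the euclidean norm.
\item $\fp=\ft\rtimes\fl$ is the Lie algebra of $\cP$, with $\ft=\R^d$ and the
non-compact simple Lie algebra $\fl=\mathfrak{so}_{1,d-1}(\R)$. We put
$T(a):=U(a,\1)$ and write $L_p$ for the stabilizer of $p$ in $L$.
\item Scalar products are linear in the second argument. The letters $C,c$
denote positive constants that may change from line to line.
\end{itemize}

\tableofcontents

\section{Structure of two-particle interactions}\label{sec:2}

In this section we describe $X$ in momentum space and draw the first
consequences from (SR) and (Con), which are assumed from now on.

\begin{rem}\label{rem:norm}
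Let $\sigma$ be the flip on $\cH\otimes\cH$. The operator
$\tilde X:=X^*X+\sigma X^*X\sigma$ also satisfies (SR) and (Con), and
$U(\cP)\subseteq G_X\subseteq G_{\tilde X}$. It will suffice to treat $\tilde X$.
Until Theorem~\ref{thm:main}, we therefore {\bf assume that $0\le X\le\1$ and
$\sigma X=X\sigma$}, and we write $G:=G_X$ and $K:=K_X$.
\end{rem}

Let $\Sigma$ be the union of the finitely many mass shells
$\Sigma_m=\{p:p^2=m^2,p_0>0\}$ occurring in $U$, with their invariant measures.
Then $\cH$ is the space of $L^2$-sections of an $L$-equivariant analytic
hermitian bundle over $\Sigma$ with finite dimensional fibers $\cH_p$, and
$(T(a)\psi)(p)=e^{ia\cdot p}\psi(p)$. We write $E(B)$ for multiplication with the
characteristic function of $B\subseteq\Sigma$. Closed translation invariant
subspaces $\cK$ correspond to measurable fields of subspaces
$\cK_p\subseteq\cH_p$. Every non-zero one properly contains another non-zero
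one, so that (Con) implies for such a subspace $\cN$:
\begin{equation}\label{eq:nofree}
X(\cN\otimes\cH)=\{0\}\quad\Longrightarrow\quad\cN=\{0\}.
\end{equation}

A future timelike vector $p$ defines the point $p/\sqrt{p^2}$ in the hyperbolic
space $\Sigma_1$. Distances $\dist(p,q)$ and geodesics refer to these points.
A {\it ball} in $\Sigma$ is the full inverse image of an open hyperbolic ball.
The {\it velocity} $v(p):=\bp/p_0$ is the corresponding point in the Klein model.

We call the sums of two masses {\it thresholds}. If $\sqrt{P^2}$ is not a
threshold, then
\[ S_P:=\{(p,q)\in\Sigma\times\Sigma:p+q=P\} \]
is a disjoint union of $(d-2)$-spheres, one for each ordered pair of masses with
$m+m'<\sqrt{P^2}$. They are connected because $d\geq 3$, and they are the orbits
of the compact connected group $L_P$. The operator $X(P)$ acts on the $L^2$-sections
of $\cH_p\otimes\cH_q$ over $S_P$. By Mackey's description of the commutant of a
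system of imprimitivity, we may choose $P\mapsto X(P)$ to be $L$-equivariant.
After a change on an invariant null set, every $X(P)$ is compact, and $X(P)=0$ at
thresholds.

\begin{defn}
Let $\cE_P$ be the linear span of the eigenvectors of $X(P)$ for non-zero
eigenvalues. For $p,q\in\Sigma$, we put
\[ N(p,q):=\{\xi\in\cH_p:(\forall\Phi\in\cE_{p+q})\ \
\Phi(p,q)\perp\xi\otimes\cH_q\}. \]
\end{defn}

The eigenspaces in question are finite dimensional and $L_P$-invariant. Hence
{\it the elements of $\cE_P$ are analytic sections over $S_P$.} This is our
substitute for analyticity of the amplitudes. We also have
$\Lambda N(p,q)=N(\Lambda p,\Lambda q)$ for $\Lambda\in L$.

\begin{lem}\label{lem:compact}
For $\eta\in\cH$ and a compact subset $B\subseteq\Sigma$, the operators
$\phi\mapsto X(\eta\otimes E(B)\phi)$ and $\phi\mapsto X(E(B)\phi\otimes\eta)$ are
compact.
\end{lem}

\begin{proof}
By flip symmetry, it suffices to treat the first one. By linearity and norm
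continuity in $\eta$, we may assume that $\eta$ is bounded with compact support
in $\Sigma_m$ and that $B\subseteq\Sigma_{m'}$. Enumerate the irreducible
representations of $L_P\cong{\rm Spin}_{d-1}$. If $\sqrt{P^2}\le k$ has distance
at least $1/k$ from the thresholds, let $\Pi_k(P)$ be the projection onto the first $k$
isotypic components. Otherwise put $\Pi_k(P):=0$. Then
$\eps_k(P):=\|X(P)(\1-\Pi_k(P))\|\le1$ only depends on $P^2$, and it tends to $0$
because $X(P)$ is compact. For $\phi\in E(B)\cH$ and a suitable $R$,
\[ \|X(\1-\Pi_k)(\eta\otimes\phi)\|^2\le\|\eta\|_\infty^2\|\phi\|^2
\sup_{q\in B}\int_{\dist(p,q)\le R}\eps_k(p+q)^2\,dp. \]
The integral is independent of $q$ and tends to $0$. So it remains to show
that $Y\phi:=\Pi_k(\eta\otimes\phi)$ is compact on $E(B)\cH$.

The operators $\Pi_k(P)$ preserve each sphere, and they have uniformly bounded
kernels because they are equivariant projections of bounded rank on
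spheres whose volume is bounded below. The diagonal in $S_P\times S_P$ is a null
set. Therefore $Y^*Y$ is an integral operator on $B$ whose kernel is dominated by
\[ C\int_{\supp\eta}\delta\big((p+z)^2-m^2\big)\,dp
=C\int_{\supp\eta}\delta(2p\cdot z+z^2)\,dp,\qquad z:=q-q'. \]
Here $z$ is spacelike with $\sqrt{-z^2}\ge m'\dist(q,q')$. The riemannian gradient of
$p\mapsto p\cdot z$ on $\Sigma_m$ has length at least $\sqrt{-z^2}$, and hyperplane
sections of $\Sigma_m$ have uniformly bounded area in $\supp\eta$. So the kernel
is bounded by $C/\dist(q,q')$. It is weakly singular because
$\dim\Sigma_{m'}\ge2$, and hence $Y^*Y$ is compact.
\end{proof}

\begin{lem}\label{lem:spread}
There exists an $R_0>0$ with the following property. If $\cK\subseteq\cH$ is a
closed translation invariant subspace with
$X(\cK\otimes\cK)\subseteq\cK\otimes\cK$ which contains $E(B)\cH$ for a ball $B$
of radius~$R_0$, then $\cK=\cH$.
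\end{lem}

\begin{proof}
For $0<\delta<1$, let $N_\delta(p)$ be the space of all $\xi\in\cH_p$ which lie in
$N(p,q)$ for almost every $q\in\Sigma$ with $\delta\le\dist(p,q)\le1/\delta$.
These spaces form invariant subbundles that decrease as $\delta\to0$. We fix
$\delta$ so small that they have become stationary. The space $\cN$ of $L^2$-sections
of $N_\delta$ then satisfies $X(\cN\otimes\cH)=\{0\}$, so that $N_\delta=0$ by
\eqref{eq:nofree}.

A {\it sector} at $p$ is the set of all $q\in\Sigma$ with
$\delta\le\dist(p,q)\le1/\delta$ whose direction, seen from $p$, lies in a given
non-empty open set. We claim that
\begin{equation}\label{eq:sector}
\xi\in N(p,q)\ \mbox{ for almost all $q$ in a sector at $p$}
\quad\Longrightarrow\quad\xi=0.
\end{equation}
For each mass, almost every $t\in[\delta,1/\delta]$, and $q$ of this mass at
distance $t$ from $p$, the set $\{k\in L_p:k^{-1}\xi\in N(p,q)\}$ has positive
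measure. It is an analytic subset of the connected group $L_p$, hence all
of $L_p$. Thus $\xi\in N_\delta(p)=\{0\}$.

Put $R_0:=1+1/\delta$ and suppose that $\cK\neq\cH$. Let $o$ be the center of $B$
and let $B_R$ be the largest ball around $o$ with $E(B_R)\cH\subseteq\cK$, so that
$R_0\le R<\infty$. Consider the open set $Z$ of all pairs $(p,q)$ with distinct
velocities for which the sphere $L_{p+q}(p,q)$ meets $B_R\times B_R$.

Let $e$ be the projection onto $\cK$. For almost every $P$, the multiplication
operator $e\otimes e$ commutes with $X(P)$, hence preserves $\cE_P$. For
$\Phi\in\cE_P$, the section $\Phi-(e\otimes e)\Phi$ is therefore analytic, and it vanishes
over $B_R\times B_R$. So it vanishes on every sphere meeting this set. This shows
that
\begin{equation}\label{eq:Z}
\cK_p^\bot\subseteq N(p,q)\quad\mbox{ for almost all }(p,q)\in Z.
\end{equation}

Now let $p\in\partial B_R$, and let $q$ lie on the geodesic from $p$ to $o$ with
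$\delta\le\dist(p,q)\le1/\delta$. The point defined by $p+q$ lies strictly between
$p$ and $q$. A small rotation around it which moves this geodesic keeps $q$ in
$B_R$ and, by the strict triangle inequality, moves $p$ into $B_R$. Hence
$(p,q)\in Z$. These pairs form a compact set. So every $p$ in a neighborhood of
$\partial B_R$ has a sector of points $q$ with $(p,q)\in Z$. By
\eqref{eq:sector} and \eqref{eq:Z}, $\cK_p=\cH_p$ for almost all of these $p$,
contradicting the maximality of~$R$.
\end{proof}

\begin{ex}\label{ex:scalar}
If $\cH=L^2(\Sigma_m)$ is a scalar particle, then (SR) and $X\neq0$ imply (Con).
In fact, let $\cK=L^2(A)$ with $X(\cK\otimes\cK^\bot)=\{0\}$. As $S_P$ is
connected and $\cE_P$ consists of analytic functions, $S_P\cap(A\times A^c)$ is a
null set for almost every $P$ with $X(P)\neq0$. So there is a bounded set
$I\subseteq(0,\infty)$ of positive measure such that $1_A(p)=1_A(q)$ for almost all pairs
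with $\dist(p,q)\in I$. Then $1_A$ agrees almost everywhere with its average over
these $q$, which is continuous. Hence $A$ or its complement is a null set.
\end{ex}

\section{Weak limits of symmetries}\label{sec:3}

In this section we show that weak limits of symmetries which are
close to $\1$ are unitary.

\subsection{General observations}

\begin{defn}
(a) The {\it triple product} $\{\phi,\psi,\psi'\}\in\cH$ is defined by
\[ \la\eta,\{\phi,\psi,\psi'\}\ra=\la\phi\otimes\eta,X(\psi\otimes\psi')\ra
\quad\mbox{ for }\quad\eta\in\cH. \]
Its norm is at most $\|\phi\|\|\psi\|\|\psi'\|$, and
$s\{\phi,\psi,\psi'\}=\{s\phi,s\psi,s\psi'\}$ for $s\in G$. As a function of
$\phi$, it is an antilinear Hilbert--Schmidt operator.

(b) A {\it Leibniz seminorm} is a seminorm $\nu\le\|\cdot\|$ on $\cH$ with
\begin{equation}\label{eq:leib}
\nu(\{\phi,\psi,\psi'\})\le\|\phi\|\big(\nu(\psi)\|\psi'\|+\|\psi\|\nu(\psi')\big).
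\end{equation}
For a finite set $\cF\subseteq\cH$, we put $\nu(\cF):=\max_{\psi\in\cF}\nu(\psi)$.

(c) Let $\omega(a):=\exp(|a|^{1/2})$, so that $\omega(a+b)\le\omega(a)\omega(b)$.
A continuous seminorm $\nu$ is {\it moderate} if
$\nu(T(a)\psi)\le\omega(a)\nu(\psi)$ for all $a$ and $\psi$.
\end{defn}

If $\nu$ is a (moderate) Leibniz seminorm, then so is $\nu\circ T(a)$. For any
Leibniz seminorm $\nu$,
\[ \nu^*(\psi):=\sup_{a\in\R^d}\omega(a)^{-1}\nu(T(a)\psi) \]
is a moderate Leibniz seminorm with $\nu\le\nu^*$.

\begin{lem}\label{lem:defect}
If $w$ lies in the closure of $G$ in the weak operator topology, then
$w\otimes w$ commutes with $X$, and
$\nu_w(\psi):=(\|\psi\|^2-\|w\psi\|^2)^{1/2}$ is a Leibniz seminorm.
\end{lem}

\begin{proof}
The map $w\mapsto w\otimes w$ is weakly continuous on bounded sets. So $X=X^*$
commutes with $w\otimes w$, hence with $e\otimes e$ for $e:=w^*w$. For
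$D:=\1-e\otimes e$, we have
\[ \1\otimes(\1-e)\le D\le(\1-e)\otimes\1+\1\otimes(\1-e). \]
The first inequality gives
$\nu_w(\{\phi,\psi,\psi'\})\le\|\phi\|\|D^{1/2}X(\psi\otimes\psi')\|
\le\|\phi\|\|D^{1/2}(\psi\otimes\psi')\|$, and the second one
gives \eqref{eq:leib}.
\end{proof}

Let $\cD\subseteq\cH$ be the dense $U$-invariant subspace of compactly supported
sections of Gevrey class $3/2$ (Appendix~\ref{app:a}). We say that a subset
$\cF\subseteq\cD$ {\it spans at $p$} if its values at $p$ span $\cH_p$. A total
subset of $\cD$ spans at almost every point, since otherwise some non-zero section
would be pointwise orthogonal to it. By Lemma~\ref{lem:gevrey}, $\cD$ is closed
under the triple product. Moreover, if $\cF$ spans at all points of the support
of $\psi\in\cD$, then $\psi$ is a finite sum
\begin{equation}\label{eq:div}
\psi=\sum_j\int_{\R^d}h_j(a)T(a)\chi_j\,da\quad\mbox{ with }\quad\chi_j\in\cF,
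\quad|h_j(a)|\le Ce^{-c|a|^{2/3}}.
\end{equation}

\subsection{The Harnack Theorem}

We call a finite subset $\cF\subseteq\cD$ {\it ample} if it spans at all points of
some ball of radius $R_0+1$.

\begin{lem}\label{lem:compare}
Let $\cF$ be ample and $\psi\in\cD$. Then there exists a $C$ such that
$\nu(\psi)\le C\nu(\cF)$ for all moderate Leibniz seminorms $\nu$.
\end{lem}

\begin{proof}
The set $\cD_\cF$ of all $\psi\in\cD$ with this property is a linear subspace. It is
stable under translations and under $(\psi,\psi')\mapsto\{\phi,\psi,\psi'\}$ for
$\phi\in\cD$. In \eqref{eq:div} we have $\int|h_j|\omega<\infty$. Hence
$\cD_\cF$ contains every $\psi\in\cD$ on whose support it spans, and it suffices to show that
$\cD_\cF$ spans everywhere.

For a ball $B$ of radius $R_0$, let $\cD(B)$ be the smallest subspace of $\cD$ which
has the two stability properties and contains all elements of $\cD$ supported in~$B$.
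Its closure $\cK$ satisfies $X(\cK\otimes\cK)\subseteq\cH\otimes\cK$, hence
$X(\cK\otimes\cK)\subseteq\cK\otimes\cK$ by flip symmetry. By
Lemma~\ref{lem:spread}, $\cD(B)$ is dense, so that it spans almost everywhere.

Choose $B$ concentric with the ball on which $\cF$ spans. For $\Lambda\in L$ near
$\1$, we then have $U(\Lambda)\cD(B)=\cD(\Lambda B)\subseteq\cD_\cF$. Given $p$, we
can choose such a $\Lambda$ for which $\cD(B)$ spans at $\Lambda^{-1}p$. Then
$\cD_\cF$ spans at $p$.
\end{proof}

Since the ball is arbitrary, any wave packet is controlled by packets that travel
in a narrow cone around a prescribed light ray. This allows us to improve on the
growth rate $\omega$.

\begin{thm}[Harnack Theorem]\label{thm:harnack}
There exist a finite set $\cF\subseteq\cD$ and an $R_1>0$ with the following property.
For each $\psi\in\cD$, there is a constant $C_\psi$ such that every Leibniz seminorm
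$\nu$ satisfies
\[ \nu(T(a)\psi)\le C_\psi\,\omega(a)\,|\nu|\quad\mbox{ for }a\in\R^d,
\quad\mbox{ where }\quad|\nu|:=\max_{|b|\le R_1}\nu(T(b)\cF). \]
In particular, $|\nu|=0$ implies $\nu=0$.
\end{thm}

\begin{proof}
Fix an ample set $\cF$ and a basis $\ell_j=(1,\bn_j)$, $j=1,\ldots,d$, of lightlike
vectors. Choose $\kappa$ such that $|t_j|\le\kappa|b|$ for $b=\sum_jt_j\ell_j$, and
$\eps\in(0,1)$ such that $d(4\eps\kappa)^{1/2}\le1/4$. In the Klein model, hyperbolic
balls of fixed radius shrink to a point when their center approaches the boundary.
So there are ample sets $\cF_j$, each of whose elements is supported in one shell
and in the region $|v(p)-\bn_j|<\eps$.

Let $\mu$ be a moderate Leibniz seminorm. We apply Lemma~\ref{lem:compare} to
$\mu\circ T(t\ell_j)$, then Lemma~\ref{lem:prop}, and then
Lemma~\ref{lem:compare} to $\mu$. With
$\rho(t):=(1+|t|)^{d-1}\exp((4\eps|t|)^{1/2})$, this gives
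\[ \mu(T(t\ell_j)\cF)\le C\mu(T(t\ell_j)\cF_j)\le C\rho(t)\mu(\cF_j)
\le C\rho(t)\mu(\cF), \]
with constants independent of $\mu$ and $t$. Applying this $d$ times, to translates
of $\mu$, we obtain
\[ \mu(T(b)\cF)\le C\rho(\kappa|b|)^d\mu(\cF)\le C_0\,\omega(b)^{1/2}\mu(\cF). \]
Choose $R_1$ such that $C_0\,\omega(b)^{-1/2}\le1/2$ for $|b|>R_1$. For any Leibniz
seminorm $\nu$, we take $\mu:=\nu^*$ and get
\[ \omega(b)^{-1}\nu(T(b)\cF)\le\tfrac12\nu^*(\cF)\quad\mbox{ for }\quad|b|>R_1. \]
The supremum of the left hand side over all $b\in\R^d$ is the finite number
$\nu^*(\cF)$. Therefore $\nu^*(\cF)\le|\nu|$. Lemma~\ref{lem:compare} now yields
$\nu(T(a)\psi)\le\omega(a)\nu^*(\psi)\le C_\psi\omega(a)|\nu|$.
\end{proof}

\subsection{The Local Compactness Theorem}

A weakly null sequence of particles of bounded energy stops scattering with a
fixed target (Lemma~\ref{lem:compact}). This need not be so if the energy tends
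to infinity. However, a very fast particle moving in the direction $\bn$ cannot
change the component $\ell_\bn\cdot p$ of the momentum of the target, where
$\ell_\bn:=(1,\bn)$. We therefore test with processes in which this component
changes.

\begin{defn}
A triple $(\phi,\chi,\chi')\in\cD^3$ is {\it separated for}
$\bn\in\mathbb S^{d-2}$ if $\ell_\bn\cdot p\neq\ell_\bn\cdot q$ for all
$p\in\supp\phi$ and $q\in\supp\chi\cup\supp\chi'$. This is an open condition on $\bn$.
For a compact subset $\Delta\subseteq\mathbb S^{d-2}$, we put
$E_\Delta:=E(\{k\in\Sigma:\bk\in[0,\infty)\Delta\})$.
\end{defn}

\begin{lem}\label{lem:sep}
The following assertions hold:
\begin{itemize}
\item[\rm(a)] If $(\phi,\chi,\chi')$ is separated for all $\bn$ in the compact set
$\Delta$, then the operators $\zeta\mapsto E_\Delta\{\phi,\chi,\zeta\}$ and
$\zeta\mapsto E_\Delta\{\phi,\zeta,\chi'\}$ are compact on $\cH$.
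\item[\rm(b)] For each $\bn$, the products $\{\phi,\chi,\chi'\}$ of the triples
separated for $\bn$ span at every point of $\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $p\in\supp\phi$, $q\in\supp\chi\cup\supp\chi'$ and $k,k'\in\Sigma$ satisfy
$p+k=q+k'$ and $\bk=|\bk|\bn$ with $\bn\in\Delta$. As there are only finitely many
masses,
\[ 2k\cdot(p-q)=k'^2-k^2-(p-q)^2 \]
is bounded. On the other hand, $k-|\bk|\ell_\bn$ is bounded and
$|\ell_\bn\cdot(p-q)|\ge c>0$. Hence $k$ is bounded, and $k'$ lies in a fixed compact
set $B$. Since $X$ preserves the total momentum, both operators vanish on
$(\1-E(B))\cH$. Now Lemma~\ref{lem:compact} applies.

(b) The orthogonal complement $\cN$ of these products is translation invariant.
Let $\eta\in\cN$, let $B\subseteq\Sigma$ be compact, and consider the compact operator
$Y\phi:=X(E(B)\phi\otimes\eta)$. For an interval $I\subseteq\R$, put
\[ E_I:=E(\{p:\ell_\bn\cdot p\in I\})\quad\mbox{ and }\quad
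Q_I:=\1-(\1-E_I)\otimes(\1-E_I). \]
The level sets of $\ell_\bn\cdot p$ are null sets. By approximation with elements
of $\cD$, we thus have $\la X(\phi\otimes\eta),\chi\otimes\chi'\ra=0$ for
$\phi\in E_I\cH$ and $\chi,\chi'\in(\1-E_I)\cH$. This means that $YE_I=Q_IYE_I$. If $I$
runs through a partition of $\R$ into intervals of length $1/r$, it follows that
\[ Y=\Theta_r(Y),\quad\mbox{ where }\quad\Theta_r(A):=\sum_IQ_IAE_I. \]
From $\sum_IQ_I\le2$ and the Cauchy--Schwarz inequality, we get
$\|\Theta_r(A)\|\le\sqrt2\|A\|$. For a rank-one operator $A=\la\xi,\cdot\ra\Xi$, we
likewise get $\|\Theta_r(A)\|\le2\|\Xi\|\max_I\|E_I\xi\|$, which tends to $0$ for
$r\to\infty$. As $Y$ is compact, $Y=\lim_r\Theta_r(Y)=0$. Thus
$X(\cH\otimes\cN)=\{0\}$, and $\cN=\{0\}$ by \eqref{eq:nofree} and flip symmetry.

So the products span almost everywhere. The set of points where they span is invariant
under the stabilizer of the ray $\R_+\ell_\bn$ in $L$. This parabolic subgroup acts
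transitively on each shell, and the assertion follows.
\end{proof}

\begin{thm}[Local Compactness Theorem]\label{thm:lc}
The group $G$ is locally compact in the strong operator topology.
\end{thm}

\begin{proof}
Let $\overline G$ be the weak closure of $G$. It is a compact metrizable space of
contractions, stable under taking adjoints. We show that all $w\in\overline G$ near
$\1$ are isometries.

We first fix some data that do not depend on $w$. Let $\cF$ and $R_1$ be as in
Theorem~\ref{thm:harnack}. By Lemma~\ref{lem:sep}(b), \eqref{eq:div} and the
compactness of $\mathbb S^{d-2}$, this sphere is covered by compact sets
$\Delta_1,\ldots,\Delta_N$ with the following property. For each $i$, every
$\psi\in\cF$ is a finite sum of vectors
\begin{equation}\label{eq:rep}
\int_{\R^d}h(a)T(a)\{\phi,\chi,\chi'\}\,da,\qquad|h(a)|\le Ce^{-c|a|^{2/3}},
\end{equation}
where $(\phi,\chi,\chi')$ is a triple of unit vectors, separated for all
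$\bn\in\Delta_i$.

Now let $s_k\in G$ converge weakly to $w$, and put $r_k:=s_k-w$ and $\nu:=\nu_w$. Then
$r_k\to0$ weakly and $\|r_k\xi\|\to\nu(\xi)$ for all $\xi$. The seminorms
\[ \nu_i(\xi):=\limsup_{k\to\infty}\|E_{\Delta_i}r_k\xi\|\quad\mbox{ satisfy }\quad
\nu_i\le\nu\le\nu_1+\cdots+\nu_N. \]
Let $(\phi,\chi,\chi')$ be any triple of unit vectors separated for all
$\bn\in\Delta_i$. The triple product is compact in its first argument, and
$s_k^*\phi\to w^*\phi$ weakly. Hence, up to an error tending to $0$ in norm,
\[ s_k\{w^*\phi,\chi,\chi'\}=s_k\{s_k^*\phi,\chi,\chi'\}+o(1)
=\{\phi,s_k\chi,s_k\chi'\}+o(1). \]
As $w\otimes w$ commutes with $X$, we also have
$w\{w^*\phi,\chi,\chi'\}=\{\phi,w\chi,w\chi'\}$. Subtracting, we obtain
\[ r_k\{w^*\phi,\chi,\chi'\}=\{\phi,w\chi,r_k\chi'\}+\{\phi,r_k\chi,w\chi'\}
+\{\phi,r_k\chi,r_k\chi'\}+o(1). \]
By Lemma~\ref{lem:sep}(a), $E_{\Delta_i}\{\phi,\chi,r_k\chi'\}$ and
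$E_{\Delta_i}\{\phi,r_k\chi,\chi'\}$ tend to $0$ in norm. Therefore
\[ \nu_i(\{w^*\phi,\chi,\chi'\})\le\|w\chi-\chi\|\nu(\chi')+\nu(\chi)\|w\chi'-\chi'\|
+\nu(\chi)\nu(\chi'). \]
We estimate $\nu(\{\phi-w^*\phi,\chi,\chi'\})$ by \eqref{eq:leib}
(Lemma~\ref{lem:defect}) and arrive at
\begin{equation}\label{eq:gain}
\nu_i(\{\phi,\chi,\chi'\})\le
\big(\|w^*\phi-\phi\|+\|w\chi-\chi\|+\|w\chi'-\chi'\|+\nu(\chi)\big)
\big(\nu(\chi)+\nu(\chi')\big).
\end{equation}

Translations do not change supports, so that \eqref{eq:gain} applies to the images
under $T(a)$ of the finitely many triples in \eqref{eq:rep}. Let $\eps_w(a)\le7$ be the
maximum of the first factor on the right over these translated triples. By the Harnack
Theorem, the second factor is at most $C\omega(a)|\nu|$. For $\psi\in\cF$ and
$|b|\le R_1$, we now estimate each $\nu_i(T(b)\psi)$ by means of the representation
\eqref{eq:rep} belonging to $\Delta_i$. Summing over $i$ leads to
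\[ |\nu|\le C\gamma(w)|\nu|\quad\mbox{ with }\quad
\gamma(w):=\sup_{|b|\le R_1}\int_{\R^d}e^{-c|a|^{2/3}}\omega(a+b)\eps_w(a+b)\,da, \]
where $C$ and $c$ do not depend on $w$.

If contractions $w$ tend weakly to $\1$, then $w$ and $w^*$ tend to $\1$ strongly,
hence uniformly on compact subsets of $\cH$. Moreover,
$\nu_w(\chi)^2\le2\|w\chi-\chi\|$ for unit vectors $\chi$. So $\eps_w\to0$ uniformly on
compact subsets of $\R^d$, and thus $\gamma(w)\to0$. For $w$ near $\1$, we conclude
that $|\nu_w|=0$. Then $\nu_w=0$ by Theorem~\ref{thm:harnack}, i.e., $w$ is an isometry.

Since $w\mapsto w^*$ is weakly continuous, a compact neighborhood of $\1$ in
$\overline G$ consists of unitary operators. These lie in $G$ by
Lemma~\ref{lem:defect}. The weak and the strong topology agree on ${\rm U}(\cH)$,
and the theorem follows.
\end{proof}

\section{The symmetry group and its affine pairs}\label{sec:4}

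\subsection{The Lie algebra of $G$}

The commutant $U(\cP)'$ is finite dimensional, so that $K$ is a compact Lie
group. We write $\fk$ for its Lie algebra.

\begin{prop}
$G$ is a finite dimensional Lie group.
\end{prop}

\begin{proof}
We use the Gleason--Yamabe Theorem (\cite{Ta14}): For every identity neighborhood in
a locally compact group, there are an open subgroup $G_1$ and a compact normal
subgroup $N$ of $G_1$, contained in this neighborhood, such that $G_1/N$ is a Lie group.

As $\dim U(\cP)'<\infty$, there are $\xi_1,\ldots,\xi_r\in\cH$ and $\eps>0$ such that
$\1$ is the only projection $e\in U(\cP)'$ with $\|e\xi_j-\xi_j\|\le\eps$ for all $j$.
We apply the theorem to the neighborhood of all $s\in G$ with
$\|s\xi_j-\xi_j\|<\eps$ for all $j$. The connected group $U(\cP)$ lies in $G_1$, hence
commutes with the projection $e:=\int_Ns\,ds$ onto the $N$-fixed vectors. It follows
that $e=\1$. So $N$ is trivial and $G_1$ is a Lie group.
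\end{proof}

The Lie algebra $\g$ of $G$ contains $\fp\oplus\fk$. For $y\in\g$, we write
$\exp(ty)=e^{itA_y}$ with a selfadjoint operator~$A_y$. For $a\in\ft$, the operator $A_a$ is
multiplication with $a\cdot p$.

\begin{prop}\label{prop:cent}
The centralizer $\fc$ of $\ft$ in $\g$ is $\ft\oplus\fk$.
\end{prop}

\begin{proof}
For $y\in\fc$, the operator $A_y$ is given by a measurable field of hermitian operators
$A_y(p)$ on $\cH_p$, depending linearly on $y$. The resulting section of the bundle
${\rm Hom}(\fc,{\rm End}(\cH_p))$ is $L$-invariant up to null sets. As $L$ is transitive
on each shell, we may assume that it is invariant, hence analytic.

Fix $y\in\fc$. Outside a closed null set, the eigenvalues of $A_y(p)$ have locally constant
multiplicities, and they and their eigenprojections are locally analytic. This gives a
countable decomposition $\cH=\bigoplus_\alpha\cK_\alpha$ into non-zero translation
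invariant subspaces. Here $\cK_\alpha$ consists of the sections of an eigenbundle over a
connected open subset $B_\alpha$ of a shell, and $A_y$ acts on it by an analytic
function~$\theta_\alpha$.

We use $\bp$ as a coordinate on the shells. The tangent space of $S_P$ at $(p,q)$
consists of the vectors $(\xi,-\xi)$ with $\xi\perp v(p)-v(q)$. So
$\theta_\alpha(p)+\theta_\beta(q)$ is critical on $S_P$ exactly where
\begin{equation}\label{eq:wedge}
(v(p)-v(q))\wedge(\nabla\theta_\alpha(p)-\nabla\theta_\beta(q))=0.
\end{equation}
Suppose that \eqref{eq:wedge} does not hold identically on $B_\alpha\times B_\beta$.
Then it only holds on a null set. So, for almost every $P$, all level sets of
$\theta_\alpha(p)+\theta_\beta(q)$ in $S_P$ are null sets. Every eigenvector of the
multiplication operator $A_y(p)\otimes\1+\1\otimes A_y(q)$ over $S_P$ is then orthogonal to the
fiber of $\cK_\alpha\otimes\cK_\beta$. For almost every $P$, this operator commutes with
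the compact operator $X(P)$, so that $\cE_P$ is spanned by such eigenvectors. Hence
$X(\cK_\alpha\otimes\cK_\beta)=\{0\}$.

By Lemma~\ref{lem:coll}, $X(\cK_\alpha\otimes\cK_\beta)\neq\{0\}$ thus implies that
$\theta_\alpha$ and $\theta_\beta$ are of the form $a\cdot p+{\rm const}$ with the same
$a\in\R^d$. The vector $a$ is determined by $\theta_\alpha$. By \eqref{eq:nofree}, all
$\theta_\alpha$ have this form. Applying (Con) to the sum of all $\cK_\alpha$ with a given
$a$, we see that $a=a(y)$ is independent of $\alpha$. The characteristic polynomial of
$A_{y-a(y)}(p)$ is therefore constant on an open subset of each shell, hence on each shell.

In particular, $\tr A_y(p)=\dim(\cH_p)\,a(y)\cdot p+{\rm const}$ on each shell. So
$y\mapsto a(y)$ is an $L$-equivariant linear projection of $\fc$ onto $\ft$. On its kernel,
$\sum_m\tr(A_y(p_m)^2)$ is independent of the choice of the points $p_m\in\Sigma_m$, and
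it is an $L$-invariant positive definite quadratic form. As $\fl$ is simple and non-compact,
it acts trivially on this kernel. So the kernel is contained in $\fk$.
\end{proof}

The first part of the next proof is the argument behind O'Raifeartaigh's Theorem
(\cite{Jo66,Se67}). The second part follows the last step in \cite{CM67}.

\begin{prop}\label{prop:lie}
$\g=\fp\oplus\fk$.
\end{prop}

\begin{proof}
Every lightlike $x\in\ft$ satisfies $[h,x]=x$ for some $h\in\fl$, so that $\ad x$ is
nilpotent on $\g$. These elements span $\ft$. Hence $\ft$ acts nilpotently and
$a\mapsto e^{\ad a}$ is polynomial.

Let $\cH^\infty$ be the space of smooth vectors for $G$ and let $M$ be multiplication with
$p^2$. On $\cH^\infty$, it is a quadratic polynomial in the operators $A_a$, $a\in\ft$. Let
$\xi\in\cH^\infty$, and let $f$ be a Schwartz function for which the support of
$\hat f(p)=\int f(a)e^{ia\cdot p}\,da$ meets $\Sigma$ only in $\Sigma_m$. Then
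$T(f)\xi=\int f(a)T(a)\xi\,da$ is smooth, and for $y\in\g$,
\[ A_yT(f)\xi=\int f(a)T(a)A_{e^{-\ad a}y}\,\xi\,da \]
is a finite sum of vectors $T(f_j)\xi_j$ with $\supp\hat f_j\subseteq\supp\hat f$. So $M$
acts as $m^2$ on both $T(f)\xi$ and $A_yT(f)\xi$. The skew-symmetric operator $[M,A_y]$ on
$\cH^\infty$ thus vanishes on a total subset of $\cH$, hence vanishes identically.

Let $y\in\g$ with $[\ft,y]\subseteq\fc$, and write $[a,y]=b(a)+k(a)$ with linear maps
$b:\ft\to\ft$ and $k:\ft\to\fk$ (Proposition~\ref{prop:cent}). The relation $[M,A_y]=0$
then reads
\[ b(p)\cdot p\,\1+A_{k(p)}(p)=0\quad\mbox{ for }\quad p\in\Sigma. \]
If we trivialize the bundle over $\Sigma_m$ by boosts, the elements of $\fk$ act by constant
matrices. So this is a polynomial identity on $\Sigma_m$. It extends to the irreducible
quadric $p^2=m^2$, in particular to $-\Sigma_m$, so that its even and its odd part vanish
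separately. As this holds for all $m$, we obtain $k=0$ and that $b$ is skew for the
Minkowski product. Thus $y\in\fl+\fc=\fp\oplus\fk$.

Now let $y\in\g$ with $[\ft,y]\subseteq\fp\oplus\fk$. The trilinear form
$[a,[a',y]]\cdot a''$ on $\ft$ is symmetric in $a,a'$ and skew in $a,a''$, hence zero.
So $[\ft,y]\subseteq\fc$, and $y\in\fp\oplus\fk$ by the preceding paragraph. We have shown that
the nilpotent action of $\ft$ on $\g/(\fp\oplus\fk)$ annihilates no non-zero vector.
Therefore this quotient is zero.
\end{proof}

\subsection{The Characterization Theorem}

We now drop the normalization of Remark~\ref{rem:norm}.

\begin{thm}[Characterization Theorem]\label{thm:main}
Let $d\ge3$, let $(U,\cH)$ be a finite direct sum of irreducible unitary representations
of $\cP$ with positive mass and energy, and let $X$ be a bounded operator on $\cH\otimes\cH$ which
commutes with $U\otimes U$ and satisfies {\rm(SR)} and {\rm(Con)}. Then:
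\begin{itemize}
\item[\rm(a)] $G_X$ is a Lie group with Lie algebra $\fp\oplus\fk$, where $\fk$ is the Lie
algebra of the compact group $K_X$.
\item[\rm(b)] For each $s\in G_X$, there is a unique orthochronous Poincar\'e
transformation $\gamma$ with
\[ sU(\exp x)s^{-1}=U(\exp\Ad(\gamma)x)\quad\mbox{ for }\quad x\in\fp. \]
\item[\rm(c)] $s\in U(\cP)K_X$ if and only if $\gamma$ preserves the orientation. In
particular, $U(\cP)K_X$ has index at most~$2$ in $G_X$.
\end{itemize}
\end{thm}

\begin{proof}
The assertions pass from $G_{\tilde X}$ to each closed subgroup containing $U(\cP)$. So we may
assume that $X$ is normalized as in Remark~\ref{rem:norm}. Then (a) is
Proposition~\ref{prop:lie}.

(b) Every homomorphism from $\fp$ to the compact Lie algebra $\fk$ vanishes on $\fl$, hence
on $\fp$. So $\Ad(s)$ preserves $\fp$, and also its radical $\ft$. Put
$\Lambda:=\Ad(s)|_\ft$. From $sT(a)s^{-1}=T(\Lambda a)$ we see that the Minkowski adjoint of
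$\Lambda$ maps the spectrum $\Sigma$ onto itself. It permutes the shells, hence preserves
the forward cone and multiplies the Minkowski form by a positive constant. This constant
is $1$ because the number of shells is finite. So $\Lambda$ is an orthochronous Lorentz
transformation.

The automorphism $\Ad(\Lambda)^{-1}\Ad(s)$ of $\fp$ is the identity on $\ft$,
hence also on $\fp/\ft$. It is therefore given by a cocycle $\fl\to\ft$, and by
Whitehead's Lemma it is of the form $e^{\ad a}$ with $a\in\ft$. This proves the existence of
$\gamma$. It is unique because the adjoint action of the Poincar\'e group is faithful.

(c) The homomorphism $s\mapsto\gamma$ has kernel $K_X$, and it maps $U(\cP)$ onto the group of
orientation preserving orthochronous transformations.
\end{proof}

\begin{ex}
None of the conditions (Con), (SR) and $d\ge3$ can be omitted. For $X=0$, only (Con) fails,
and $G_X={\rm U}(\cH)$. If $X$ is multiplication with a bounded, nowhere vanishing function
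of $P^2$, then only (SR) fails, and $G_X$ contains all multiplications with unimodular
functions on~$\Sigma$. For $d=2$, the sets $S_P$ are finite, so that the same operator
satisfies both (SR) and (Con).
\end{ex}

\subsection{Affine pairs}

Let $C_X:=\{y\in\fp\oplus\fk:A_y\ge0\}$ be the positive cone of $G_X$, and let $\overline V_+\subseteq\ft$
be the closed forward light cone.

\begin{cor}\label{cor:cone}
In the context of Theorem~\ref{thm:main}, the following assertions hold:
\begin{itemize}
\item[\rm(a)] Every strongly continuous one-parameter group in $G_X$ with non-negative generator
is generated by an element of $C_X$, and
\[ C_X=\big\{a+k\in\overline V_++\fk:\ m\sqrt{a^2}+A_k\ge0\mbox{ on }E(\Sigma_m)\cH
\mbox{ for all masses }m\big\}. \]
\item[\rm(b)] An element $x\neq0$ occurs in an affine pair $(x,h)$ for $C_X$ if and only if it
is a future lightlike element of $\ft$.
\end{itemize}
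\end{cor}

\begin{proof}
(a) The first assertion holds because $G_X$ is a Lie group. For $y\in C_X$, we argue as in
\cite[Lemma~2.7]{NO21}. The pointed invariant cone $C_X$ contains the affine space
$e^{\ad\ft}y=y+[\ft,y]$, so that $[\ft,y]=\{0\}$ and $y=a+k\in\ft\oplus\fk$. The spectrum
of $A_k(p)$ is constant on $\Sigma_m$. The infimum of $a\cdot p$ on $\Sigma_m$ is
$m\sqrt{a^2}$ for $a\in\overline V_+$, and it is $-\infty$ otherwise.

(b) Let $x=a+k\in C_X$ satisfy $[h,x]=x$. Since $\ad h$ has imaginary spectrum on $\fk$, we get
$k=0$. So $a\in\overline V_+$ is an eigenvector of an element of $\fl$ for the eigenvalue $1$,
and thus $a^2=0$. Conversely, every such $a$ forms an affine pair with a boost generator.
\end{proof}

\begin{rem}
Let ${\tt V}\subseteq\cH$ be a standard subspace whose modular group
$\Delta^{-it/2\pi}=\exp(th)$ lies in $G_X$. Suppose that it forms a Borchers pair with a
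one-parameter group $\exp(tx)$ in $G_X$, i.e., $A_x\ge0$ and
$\exp(tx){\tt V}\subseteq{\tt V}$ for $t\ge0$. Borchers' Theorem (\cite{Bo92,Lo08}) states that then
$[h,x]=x$. So the lightlike translations are the only non-trivial symmetry groups
that occur in such pairs.
\end{rem}

\subsection{Local nets}

Consider a local, Poincar\'e covariant net of von Neumann algebras on $\R^d$, $d\ge3$, in a
vacuum representation with spectrum condition, unique vacuum $\Omega$ and a mass gap. Let $\cH$
be the spectral subspace of finitely many isolated mass shells of finite multiplicity.
Haag--Ruelle theory (\cite[Ch.~5]{Ar99}) provides bounded equivariant operators $W_\pm$ on
$\cH\otimes\cH$, mapping $\psi\otimes\psi'$ to the outgoing, resp., incoming two-particle state. We put
\[ X:=(W_+-W_-)^*(W_+-W_-). \]
On the symmetric square, $X=2(2-S-S^*)$, where the contraction $S=\frac12W_+^*W_-$ is the
two-particle scattering operator. On the antisymmetric square, $X=0$. So $X=0$ is equivalent to $S=\1$,
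and every symmetry of $S$ lies in $G_X$. The estimate in the following proof is the spatial
cluster property of the scattering operator (cf.\ \cite{He64}).

\begin{prop}\label{prop:local}
The operator $X$ satisfies {\rm(SR)}.
\end{prop}

\begin{proof}
Let $\alpha$ be the action of $\cP$ on the net. We consider operators
$B=\int_\cP f(g)\alpha_g(A)\,dg$, where $A$ is local and $f(a,\Lambda)$ has a smooth, compactly
supported partial Fourier transform whose momentum support meets the spectrum in only one of our shells. The
vectors $\psi=B\Omega$ are smooth sections. They form a total invariant set, hence span every
fiber. For $\theta\in C^\infty_c(\R^{d-1})$, put
\[ B_t(\theta):=\int h(t,y)\alpha_{(t,y)}(B)\,dy\quad\mbox{ with }\quad
h(t,y):=(2\pi)^{1-d}\int\theta(\bp)e^{-itp_0+i\bp y}\,d\bp, \]
so that $B_t(\theta)\Omega=\theta\psi$. Given two such families with disjoint velocity supports and
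$\Psi:=\theta\psi\otimes\theta'\psi'$, we have
$W_\pm\Psi=\lim_{t\to\pm\infty}B_t(\theta)B'_t(\theta')\Omega$. Therefore
\begin{equation}\label{eq:cook}
\|X^{1/2}\Psi\|\le\int_\R\|[\partial_tB_t(\theta),B'_t(\theta')]\|\,dt.
\end{equation}

Fix velocities $v\neq v'$, a lattice $\Gamma$ in $(v-v')^\bot$, and $\delta>0$ with
$|b+t(v-v')|\ge6\delta\rho$ for $b\in\Gamma$, $t\in\R$ and $\rho:=|t|+|b|$. Let $\theta$ and $\theta'$ be
supported in small euclidean balls on which the velocity is $\delta$-close to $v$, resp., $v'$. We replace
$\theta$ by $e^{-ib\bp}\theta$. By non-stationary phase, the two functions $h(t,\cdot)$ and their
time derivatives have $L^1$-norm $O(\rho^{-N})$, for every $N$, outside the balls of radius
$2\delta\rho$ around $b+tv$, resp., $tv'$. These balls have distance at least $2\delta\rho$.
By locality, commutators of spatial translates of $B$, or of its time derivative, with $B'$ decrease
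rapidly. So the integrand in \eqref{eq:cook} is $O((1+\rho)^{-N})$ for every $N$, and
$\sum_{b\in\Gamma}\|X^{1/2}e^{-ib\bp}\Psi\|^2<\infty$. It follows that
\begin{equation}\label{eq:hs}
\sum_{b\in\Gamma}\big\|X(P)^{1/2}\big(e^{-ib\bp}\Psi|_{S_P}\big)\big\|^2<\infty
\quad\mbox{ for almost every }P.
\end{equation}

If the supports are small enough, the total energy is strictly increasing along $v-v'$ as a function of
$\bp$, for fixed total spatial momentum. The projection of $\bp$ to $(v-v')^\bot$ is then a chart on a
neighborhood of $S_P\cap\supp\Psi$ in $S_P$, with image in a fundamental domain of the dual lattice. So
\eqref{eq:hs} says that $f\mapsto X(P)^{1/2}(f\Psi)$ is a Hilbert--Schmidt operator on $L^2(S_P)$.

Countably many such $\Psi$ span $\cH_p\otimes\cH_q$ for all pairs with distinct velocities. Off the
thresholds, finitely many $\Psi_j$ among them span over the compact set $S_P$. Then
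$(f_j)\mapsto\sum_jf_j\Psi_j$ maps onto the space of $L^2$-sections over $S_P$, and thus $X(P)$ is compact for
almost every $P$.
\end{proof}

With Example~\ref{ex:scalar} and Theorem~\ref{thm:main}, we obtain:

\begin{cor}
For a local net as above, the conclusions of Theorem~\ref{thm:main} follow from {\rm(Con)} alone. In
particular, let $\cH$ be a single scalar particle and $S\neq\1$. Then every unitary operator $s$ on $\cH$ for which
$s\otimes s$ commutes with $S$ is, up to a phase, given by an orthochronous Poincar\'e transformation.
\end{cor}

\appendix

\section{Tools concerning wave packets}\label{app:a}

A smooth function is of {\it Gevrey class} $3/2$ if, locally, its derivatives of order $j\ge1$ are bounded by
$(Cj^{3/2})^j$. This class is stable under products, under inversion of functions without zeros, under
differential operators with analytic coefficients, and under composition with analytic maps. It contains
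partitions of unity, and its compactly supported elements have Fourier transforms bounded by
$C\exp(-c|a|^{2/3})$ (\cite[Ch.~1]{Ro93}).

\begin{lem}\label{lem:gevrey}
The space $\cD$ is closed under the triple product. If $\cF\subseteq\cD$ spans on the support of
$\psi\in\cD$, then $\psi$ has a representation \eqref{eq:div}.
\end{lem}

\begin{proof}
A compactly supported $\psi\in\cH$ lies in $\cD$ if and only if its orbit map $L\to\cH$ is of Gevrey
class $3/2$. One implication follows from the analyticity of the action on the bundle. For the other one,
Sobolev's Lemma shows that smooth vectors for $L$ are smooth sections, and that each component of the
evaluation at a point $p$ has the form $\sum_j\la\xi_j,dU(D_j)\,\cdot\,\ra$, with $\xi_j\in\cH$ and $D_j$ in
the enveloping algebra of $\fl$. If the orbit map is Gevrey, then so is
$\Lambda\mapsto(U(\Lambda)\psi)(p)=\Lambda\psi(\Lambda^{-1}p)$, and hence $\psi$.

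The triple product is bounded, real trilinear and $L$-equivariant, so that it preserves the class of vectors
with Gevrey orbit maps. By conservation of momentum, it also preserves compactness of supports. This proves the
first assertion.

With a partition of unity and Cramer's rule, we write $\psi=\sum_jf_j\chi_j$, where $\chi_j\in\cF$ and the $f_j$ are
compactly supported Gevrey functions on $\Sigma$. We extend them to compactly supported Gevrey functions on
$\R^d$ and obtain \eqref{eq:div} by Fourier inversion.
\end{proof}

\begin{lem}\label{lem:prop}
Let $\ell=(1,\bn)$ and $0<\eps<1$, and let $B\subseteq\Sigma_m$ be a compact set on which $|v(p)-\bn|<\eps$.
Then there exists a $C$ such that
\[ \nu(T(t\ell)\psi)\le C(1+|t|)^{d-1}\exp\big((4\eps|t|)^{1/2}\big)\nu(\psi) \]
for all $t\in\R$, all $\psi\in E(B)\cH$ and all moderate seminorms $\nu$.
\end{lem}

\begin{proof}
The function $f(\bp):=\ell\cdot p$ has the gradient $v(p)-\bn$. Choose a compactly supported Gevrey function
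$\theta(\bp)$ which equals $1$ on $B$, with $|\nabla f|<\eps$ on its support. Then
$T(t\ell)\psi=\int h_t(y)T(0,y)\psi\,dy$, where $h_t$ is a Fourier transform of $\theta e^{itf}$. So we have
to estimate $\int|h_t(y)|\exp(|y|^{1/2})\,dy$.

There is an $r_0>0$ such that, for $\bp\in\supp\theta$ and unit vectors $e$, the function $z\mapsto f(\bp+ze)$ is
holomorphic for $|z|\le r_0$, with derivative bounded by $\eps$. For $j\ge1$, Cauchy's estimate on the circle of radius
$r:=j/(\eps|t|+j/r_0)\le r_0$ gives
\[ |\partial_e^je^{itf}|\le j!\,r^{-j}e^{\eps|t|r}\le3j(\eps|t|+j/r_0)^j. \]
By the Leibniz rule, $|\partial_e^k(\theta e^{itf})|\le Ck(\eps|t|+Ak^{3/2})^k$ for some constant $A$ and all
$k\geq 1$. Integration by parts in the direction of $y$ yields
\[ |h_t(y)|\le Ck\Big(\frac{\eps|t|+Ak^{3/2}}{|y|}\Big)^k. \]
The functions $h_t$ are also uniformly bounded. For $|y|\ge4\eps|t|$, we take
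$k:=\lfloor(|y|/4A)^{2/3}\rfloor$ and find $|h_t(y)|\le C\exp(-c|y|^{2/3})$. So this region contributes a
bounded amount to the integral. The ball $|y|\le4\eps|t|$ contributes at most
$C|t|^{d-1}\exp((4\eps|t|)^{1/2})$.
\end{proof}

\section{Tools concerning collision invariants}\label{app:b}

The following lemma is a local form of the classical description of additive collision invariants.

\begin{lem}\label{lem:coll}
Let $d\ge3$, and let $\theta$ and $\theta'$ be smooth real functions on non-empty connected open subsets
$B\subseteq\Sigma_m$ and $B'\subseteq\Sigma_{m'}$. If
$(v(p)-v(q))\wedge(\nabla\theta(p)-\nabla\theta'(q))=0$ on $B\times B'$, then there exists an $a\in\R^d$ for which
$\theta(p)-a\cdot p$ and $\theta'(q)-a\cdot q$ are constant.
\end{lem}

\begin{proof}
We use the velocities $u=v(p)$ and $u'=v(q)$ as coordinates and write $f(u):=\nabla\theta(p)$ and
$g(u'):=\nabla\theta'(q)$. The mixed second derivative of the identity $(u-u')\wedge(f(u)-g(u'))=0$ is
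\[ df(u)\xi\wedge\eta=\xi\wedge dg(u')\eta\quad\mbox{ for }\quad\xi,\eta\in\R^{d-1}. \]
As $d-1\ge2$, both $df$ and $dg$ are constant. So $f$ and $g$ extend to affine maps, and the identity holds for
all $u,u'\in\R^{d-1}$. Its quadratic part for $u'=0$ is $u\wedge df\,u=0$. Hence $df=a_0\1$ for some $a_0\in\R$,
and then $dg=a_0\1$. The identity now reduces to $(u-u')\wedge(f(0)-g(0))=0$, so that
$f(0)=g(0)=:-\mathbf a$. Since $\nabla(a\cdot p)=a_0v(p)-\mathbf a$ for $a:=(a_0,\mathbf a)$, the assertion follows.
\end{proof}

\end{document}
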